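\documentclass[10pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ocal}{\mathcal O}

\title{The Far-Apart Erd\H{o}s--P\'osa Property for Colorful Minors\\ under Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a \emph{colorful graph} every vertex has a finite set of colors, and a \emph{colorful minor} must find each of its colors in the appropriate branch set. Protopapas, Thilikos, and Wiederrecht characterized the colorful graphs with the Erd\H{o}s--P\'osa property. We solve the coarse version of their problem, in which copies must be pairwise far apart and are covered by balls, for hosts of bounded geometry. These include graphs of bounded degree and doubling graphs. The duality holds exactly for the patterns that can be drawn with all colored vertices on one face and that have at most one color in each component. For these patterns, a host with no $k$ copies at pairwise distance greater than $d$ is covered by balls of radius $d$, whose number depends on $d$ only through the geometry of the host at that scale. We also describe these patterns by obstructions and by grids, and we characterize the finite sets of connected patterns with the property. The main tool is that a bounded-degree graph with a huge rooted grid minor has many large rooted grid minors that are pairwise far apart. This holds although the coarse version of Menger's theorem fails in such graphs.
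\end{abstract}

\noindent\textbf{Keywords:} Colorful minors, Rooted minors, Erd\H{o}s--P\'osa property, Coarse graph theory, Grid theorem.

\section{Introduction}

A packing--covering duality says that the only reason for having few disjoint copies of a pattern is a small set meeting all of them. Coarse graph theory asks whether such statements survive when disjoint copies are replaced by distant copies, and vertices by balls. The duality for cycles survives, while Menger's theorem does not. Colorful minors contain both statements as special cases, so they provide a setting in which to ask where the line between the two runs. This paper locates that line for hosts of bounded geometry.

\subsection{The Erd\H{o}s--P\'osa property at a distance}

Robertson and Seymour \cite{RS5} showed that the minor models of a graph $H$ have the Erd\H{o}s--P\'osa property exactly when $H$ is planar. Albrechtsen and Davies \cite{AD} conjectured a coarse form of the positive direction: for planar $H$, every graph has $k$ models of $H$ at pairwise distance greater than $d$, or $f(k)$ balls of radius $O(d)$ meeting all models. This is known for triangles \cite{DJMM}, for longer cycles \cite{Long}, and for forests \cite{Kaul}. Chudnovsky, Reinald, and Thomass\'e \cite{CRT} proved the case $d=1$ for every planar $H$. In bounded degree, that case also follows from Korhonen's induced grid theorem \cite{Kor}. The term \emph{far-apart} is taken from \cite{ABBD}.

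\subsection{Annotated versions}

Protopapas, Thilikos, and Wiederrecht \cite{PTW} proved that a colorful graph has the ordinary Erd\H{o}s--P\'osa property if and only if it belongs to a class that they call \emph{crucial}. Much less is known about anchored patterns at a distance. Paths with both ends in one prescribed set satisfy a coarse duality \cite{Gallai}. Paths between two prescribed sets do not, even in the weakest sense, by a construction of Nguyen, Scott, and Seymour \cite{NSS}. They also fail in bounded degree \cite{BD}.

Two natural approaches to a general positive result break down. One could take distant grids and join them to the colored vertices, but this needs the false coarse Menger theorem. One could also look for a model inside a region with a small boundary, in the spirit of the protrusion arguments of \cite{CHJR,CRT}. With colors such a region need not exist, because the colored vertices may be scattered along the boundary of an enormous uncolored grid.

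We proceed differently. We fix many colored vertices and take a smallest subgraph in which every small group of them is well connected to the others. Each long path of this subgraph can be close to only a few other paths, since otherwise its middle could be deleted and its two stubs reconnected. The subgraph also has only linearly many branch vertices. Distant models can then be extracted from it greedily.

Our positive results need the assumption of bounded geometry, which we have not been able to remove. In particular, we do not settle the conjecture of Albrechtsen and Davies for arbitrary hosts. Our bounds are not explicit, as one step uses well-quasi-ordering.

\subsection{Colorful graphs and colorful minors}

Graphs are finite. Following \cite{PTW0,PTW}, a \emph{colorful graph} $(G,\chi)$ is a graph together with a finite set $\chi(v)$ of colors for each vertex $v$. Its \emph{palette} $\chi(G)$ is the union of these sets. Subgraphs inherit their colors.

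A \emph{model} of $(H,\psi)$ in $(G,\chi)$ consists of disjoint connected sets $B_v\subseteq V(G)$, for $v\in V(H)$, such that $B_u$ and $B_v$ are adjacent for every $uv\in E(H)$ and every color of $\psi(v)$ occurs in $B_v$. If a model exists, then $(H,\psi)$ is a \emph{colorful minor} of $(G,\chi)$, and we say that $(G,\chi)$ \emph{contains} it.

\subsection{Distant packings and coverings by balls}

We write $B_G(U,\rho)$ for the set of vertices at distance at most $\rho$ from $U$ in $G$. A family of subgraphs of $G$ is \emph{$d$-distant} if any two members are at distance greater than $d$ in $G$.
\begin{itemize}
\item A \emph{$d$-distant packing} of $(H,\psi)$ is a $d$-distant family of subgraphs, each containing $(H,\psi)$.
\item A \emph{$d$-covering} of $(H,\psi)$ is a set $Z\subseteq V(G)$ such that $(G-B_G(Z,d),\chi)$ does not contain $(H,\psi)$.
\end{itemize}
For $d=0$ these are the usual notions.

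A graph is \emph{$(d,b)$-bounded} if no ball of radius $3d$ includes more than $b$ vertices that are pairwise at distance greater than $d$. This is our notion of bounded geometry. It concerns a single scale and does not bound the degrees. A graph of maximum degree $\Delta$ is $(d,(\Delta+1)^{3d})$-bounded. A graph is \emph{$\lambda$-doubling} if each ball is covered by $\lambda$ balls of half its radius. Such a graph is $(d,\lambda^3)$-bounded for every $d$.

\section{Basic definitions and statement of the main result}

\subsection{Torso treewidth and segregated grids}

The \emph{torso} of a set $X\subseteq V(G)$ is the graph on $X$ in which two vertices are adjacent when $G$ has a path between them with no internal vertex in $X$. For a set $A$, let $\tw(G,A)$ be the least treewidth of the torso of a set $X$ with $A\cap V(G)\subseteq X\subseteq V(G)$. The graph with no vertices has treewidth $0$. This parameter is the torso treewidth of \cite{PTW} for a single color.

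The value $\tw(G,A)$ is the maximum of its values on the components of $G$. It does not increase when we pass to a subgraph. Nor does it increase when we contract a connected set, provided that the new vertex is put in $A$ exactly when the set meets $A$. Indeed, in both cases the image of $X$ has a torso that is a minor of the torso of $X$.

The \emph{$(i,m)$-grid} is the $(m\times m)$-grid in which the vertices of the first column have color $i$ and the other vertices have no color. These are the segregated grids of \cite{PTW} with one color.

\subsection{Delineating the far-apart Erd\H{o}s--P\'osa property}

A colorful graph is \emph{color-facial} if it has a plane embedding with all colored vertices on one face. We call it \emph{plain} if it is color-facial and each of its components carries at most one color.

Let $K_5^-$ and $K_{3,3}^-$ be $K_5$ and $K_{3,3}$ with one edge deleted. The set $\Ocal^{\mathrm{far}}$ consists of the following colorful graphs:
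\begin{itemize}
\item the uncolored $K_5$ and $K_{3,3}$;
\item for each color $i$, the graphs $K_5^-$, $K_4$, $K_{3,3}^-$, and $K_{2,3}$, with color $i$ on exactly the vertices of minimum degree;
\item every single vertex with two colors.
\end{itemize}

\begin{theorem}\label{main}
For every colorful graph $(H,\psi)$ with at least one vertex, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item For all $k,b\ge1$ there is an $f$ such that, for every $d\ge1$, every $(d,b)$-bounded colorful graph has a $d$-distant packing of $(H,\psi)$ of size $k$ or a $d$-covering of size at most $f$.
\item For all $k,\Delta\ge1$ there is an $f$ such that every colorful graph of maximum degree at most $\Delta$ has a $2$-distant packing of $(H,\psi)$ of size $k$ or a $0$-covering of size at most $f$.
\item $(H,\psi)$ is plain.
\item $(H,\psi)$ is a colorful minor of a disjoint union of $(i,m)$-grids, where $i$ may vary.
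\item $(H,\psi)$ contains no member of $\Ocal^{\mathrm{far}}$.
\end{enumerate}
\end{theorem}

In bounded degree a ball of bounded radius has bounded size. Hence i) implies ii), and allowing larger balls in ii) would change nothing. So a pattern either satisfies the strong duality i) at every scale, or fails the weakest one already for $d=2$.

We prove the equivalence of iii), iv), and v) in Section~\ref{sec:plain}. The implication from iii) to i) is proved in Section~\ref{sec:pos}, and the one from ii) to iii) in Section~\ref{sec:neg}.

As a special case we obtain a rooted form of the Albrechtsen--Davies conjecture for doubling graphs.

\begin{corollary}
Let $H$ be a plane graph and let $R$ be a set of vertices on one of its faces. For all $k,\lambda$ there is an $f$ such that the following holds for every $d\ge1$, every $\lambda$-doubling graph $G$, and every $A\subseteq V(G)$. Among the minor models of $H$ in which the branch sets of $R$ meet $A$, there are $k$ that are $d$-distant, or all of them are met by $f$ balls of radius $d$.
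\end{corollary}

The core of the paper is the following theorem, which we prove in Section~\ref{sec:grids}.

\begin{theorem}\label{core}
For all $\Delta,D,r,p,w\ge1$ there is a $\theta$ with the following property. Let $G$ have maximum degree at most $\Delta$, and let $A_1,\dots,A_r\subseteq V(G)$ satisfy $\tw(G,A_a)>\theta$ for all $a$. Then $G$ has a $D$-distant family of connected subgraphs $F_{a,j}$, for $a\in[r]$ and $j\in[p]$, such that $\tw(F_{a,j},A_a)>w$ for all $a$ and $j$.
\end{theorem}

\subsection{The structural input}

We use the following published results. The first is the rooted grid theorem of Marx, Seymour, and Wollan \cite{MSW}, in the form stated in \cite{PTW}.

\begin{proposition}\label{grid}
For every $m$ there is a $\theta$ such that, if $\tw(G,A)>\theta$, then $G$ has a model of the $(m\times m)$-grid in which every branch set of the first column meets $A$.
\end{proposition}

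\begin{proposition}[\cite{PTW0,PTW}]\label{fold}
Every color-facial colorful graph whose palette is a subset of $\{i\}$ is a colorful minor of some $(i,m)$-grid.
\end{proposition}

\begin{proposition}[\cite{RS23}, see \cite{PTW0}]\label{wqo}
For every $q$, the colorful graphs with palette a subset of $[q]$ are well-quasi-ordered by the colorful minor relation.
\end{proposition}

The last one is the flow--cut theorem of Leighton and Rao \cite{LR}, with loads counted at vertices.

\begin{proposition}\label{flow}
There is a constant $c$ such that the following holds. Let $C$ be a graph on $n\ge2$ vertices with maximum degree at most $\Delta$. Suppose that every set $U$ of at most $n/2$ vertices is joined to its complement by at least $h|U|$ edges, where $h>0$. Then there are random $u$--$v$ paths $P(u,v)$, for $u,v\in V(C)$, such that every vertex $x$ satisfies
\[\sum_{u,v}\Pr[x\in P(u,v)]\le \frac{c\,\Delta\, n\log n}{h}.\]
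\end{proposition}

We also need a rooted version of the classical argument of \cite{RS5}.

\begin{lemma}\label{helly}
Let $\tw(G,A)\le w$, let $p\ge1$, and let $\Fcal$ be a family of connected subgraphs of $G$, each meeting $A$. Then $\Fcal$ has $p$ disjoint members, or some set of at most $(p-1)(w+1)$ vertices meets all members.
\end{lemma}

\begin{proof}
Take $X\supseteq A\cap V(G)$ and a tree-decomposition of its torso of width at most $w$. For $F\in\Fcal$, the set $V(F)\cap X$ is non-empty and connected in the torso. Hence the bags meeting it form a subtree.

Intersecting members have intersecting subtrees. This is clear if they share a vertex of $X$. If they share a vertex of a component $C$ of $G-X$, then both meet $N_G(C)$, which is a clique of the torso and so lies in a bag. Finally, a family of subtrees of a tree has $p$ disjoint members or is met by $p-1$ nodes.
\end{proof}

\section{Plain colorful graphs and their obstructions}\label{sec:plain}

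\begin{lemma}\label{equiv}
The statements iii), iv), and v) of Theorem~\ref{main} are equivalent.
\end{lemma}

\begin{proof}
Plain colorful graphs are closed under colorful minors and disjoint unions, and every $(i,m)$-grid is plain. Thus iv) implies iii). The converse follows by applying Proposition~\ref{fold} to each component.

No member of $\Ocal^{\mathrm{far}}$ is plain, so iii) implies v). Now assume v). As no vertex with two colors is a colorful minor of $(H,\psi)$, every component carries at most one color. It is shown in \cite[Section~3]{PTW} that a colorful graph that is not color-facial contains the uncolored $K_5$ or $K_{3,3}$, or contains one of $K_5^-$, $K_4$, $K_{3,3}^-$, $K_{2,3}$ with a single color on each vertex of minimum degree and no color elsewhere. These graphs are connected, so one that is contained in $(H,\psi)$ uses at most one color and belongs to $\Ocal^{\mathrm{far}}$. Hence $(H,\psi)$ is color-facial.
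\end{proof}

\section{Far-apart rooted grids}\label{sec:grids}

In this section we prove Theorem~\ref{core}. Fix $\Delta,D,r,p,w$, where we may assume $\Delta\ge2$, and set
\[t:=3w+4,\qquad s:=rt,\qquad \sigma:=48rs.\]
An integer $m\ge\sigma+t$ will be chosen at the end. None of the constants introduced before then depends on $m$.

\subsection{A linked set of roots}

Let $\theta$ be given by Proposition~\ref{grid} for $m$, and let $G,A_1,\dots,A_r$ be as in the theorem. For each $a$, take a model of the $(m\times m)$-grid for $A_a$. Form $R_a$ by choosing one vertex of $A_a$ in each branch set of the first column. The elements of $R:=R_1\cup\dots\cup R_r$ are the \emph{roots}. Thus $|R_a|=m$ and $|R|\le rm$.

We say that $R$ is \emph{linked} in a graph containing it if, for every $X\subseteq R$ with $s\le|X|\le\sigma$, there are $t$ disjoint paths between $X$ and $R\setminus X$. By Menger's theorem, this fails exactly when, for some such $X$, fewer than $t$ vertices meet all paths between $X$ and $R\setminus X$.

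\begin{lemma}\label{start}
The set $R$ is linked in $G$.
\end{lemma}

\begin{proof}
Let $X\subseteq R$ with $s\le|X|\le\sigma$. Some $a$ has $|X\cap R_a|\ge s/r=t$, and $|R_a\setminus X|\ge m-\sigma\ge t$. Consider the grid model for $A_a$ and a set $Z$ of fewer than $t$ vertices. Then $Z$ misses all branch sets of some row whose root is in $X$, of some row whose root is not in $X$, and of some column. These branch sets include a path between $X$ and $R\setminus X$.
\end{proof}

Linkedness is a condition on small groups of roots. Nevertheless, it forces torso treewidth that survives the deletion of linearly many vertices.

\begin{lemma}\label{robust}
Let $R$ be linked in a graph $J$ of maximum degree at most $\Delta$. Then $\tw(J-Y,R_a)>w$ for every $a\in[r]$ and every $Y\subseteq V(J)$ with $|Y|\le m/(48s\Delta)$.
\end{lemma}

\begin{proof}
Suppose not. Take a tree-decomposition of width at most $w$ of the torso in $J-Y$ of some set $X_0\supseteq R_a\setminus Y$. For each component of $J-Y-X_0$, add a leaf whose bag consists of that component and its neighborhood. This gives a tree-decomposition $(T,\beta)$ of $J-Y$ of adhesion at most $w+1$.

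After replacing each original node by a path of copies, we may assume that $T$ has maximum degree at most three. We may also assign to each vertex $v$ of $J-Y$ a node $\varphi(v)$ whose bag contains $v$, so that $\varphi$ is injective on $R_a\setminus Y$. Mark the nodes of $\varphi(R_a\setminus Y)$. There are at least $m/2\ge s$ marked nodes.

Root $T$ at a leaf. Repeatedly remove a lowest node that has at least $s$ marked nodes among itself and its remaining descendants, together with those descendants. Each removed subtree has at most $2s-1$ marked nodes. Add whatever is left at the end to the last subtree. This partitions $T$ into $\ell\ge m/(6s)$ subtrees $T_1,\dots,T_\ell$, each with between $s$ and $3s$ marked nodes.

Only $\ell-1$ edges of $T$ join different subtrees. Hence more than $\ell/2\ge m/(12s)$ subtrees are incident with at most three of these edges. The sets $V_j:=\varphi^{-1}(V(T_j))$ are disjoint. At most $rm/\sigma=m/(48s)$ of them have more than $\sigma$ roots. At most $\Delta|Y|\le m/(48s)$ of them have a neighbor in $Y$.

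So there is a $j$ such that $X:=R\cap V_j$ has between $s$ and $\sigma$ elements, $V_j$ has no neighbor in $Y$, and at most three edges of $T$ leave $T_j$. Let $Z$ be the union of the adhesion sets of those edges. Then $|Z|\le3(w+1)<t$. Every edge of $J$ that leaves $V_j$ has an end in $Z$. Thus $Z$ meets all paths between $X$ and $R\setminus X$, a contradiction.
\end{proof}

\subsection{A smallest linking subgraph}

Among the subgraphs of $G$ that contain $R$ and in which $R$ is linked, let $W$ have the fewest edges and, subject to this, the fewest vertices. It exists by Lemma~\ref{start}. Every edge of $W$ lies on a path of $W$ between two distinct roots.

A \emph{node} of $W$ is a root or a vertex of degree at least three in $W$. All other vertices have degree two in $W$. Deleting the nodes leaves a disjoint union of paths, which we call \emph{threads}. A \emph{part} is a node or a thread, so the parts partition $V(W)$. A path of $W$ between two roots that meets a thread contains the whole thread.

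Let $J$ be obtained from $W$ by contracting each thread to a single vertex. The vertices of $J$ are the parts. Moreover, $J$ has maximum degree at most $\Delta$, and $R$ is linked in $J$.

We first record a finiteness statement of the kind that underlies protrusion replacement. In a graph with a set of terminals, a \emph{linkage} is a family of disjoint paths whose ends are terminals. Paths with one vertex are allowed. The \emph{pattern} of a linkage is the set of pairs of ends of its paths.

\begin{lemma}\label{patterns}
For every $q$ there is a $g_0(q)$ such that every graph $F$ with at most $q$ terminals has a subgraph that contains the terminals, has the same patterns as $F$, and has at most $g_0(q)$ vertices of degree at least three.
\end{lemma}

\begin{proof}
Fix the number of terminals and give the $i$-th terminal the color $i$. Consider the colorful graphs in which each of these colors is on exactly one vertex and no vertex has two colors. If one such graph is a colorful minor of another, then every pattern of the first is a pattern of the second, because linkages lift through the branch sets.

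There are finitely many possible sets of patterns. By Proposition~\ref{wqo}, for each such set the graphs having exactly these patterns include finitely many minimal ones. So $F$ has a colorful minor $F_0$ of bounded size with the same patterns.

Let $F'$ be a minimal subgraph of $F$ containing $F_0$. It contains the terminals and has the same patterns as $F$. It consists of one tree for each vertex of $F_0$ and one edge for each edge of $F_0$. Every leaf of one of these trees is a terminal or an end of one of these edges. Hence the number of vertices of $F'$ of degree at least three is bounded.
\end{proof}

\begin{lemma}\label{side}
There is a constant $g$ such that every set $U\subseteq V(W)$ with $|N_W(U)|\le t$ and $|U\cap R|\le\sigma$ meets at most $g$ parts.
\end{lemma}

\begin{proof}
Let $F$ be the graph on $U\cup N_W(U)$ formed by the edges of $W$ with an end in $U$. Its terminals are the vertices of $N_W(U)\cup(U\cap R)$. Let $F'$ be given by Lemma~\ref{patterns}, and obtain $W'$ from $W$ by deleting the edges of $F$ that are not in $F'$.

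Let $L$ be a union of disjoint paths of $W$ whose ends are roots. The components of $L\cap F$, including the single vertices, form a linkage in $F$. An edge of $L$ outside $F$ can meet $F$ only in an end of one of these components. So we may replace this linkage by a linkage of $F'$ with the same pattern. The result is a union of disjoint paths in $W'$ with the same ends as $L$. Hence $R$ is linked in $W'$, and minimality gives $E(F')=E(F)$.

Vertices of $U$ have the same degree in $F$ as in $W$. Therefore $U$ contains at most $g_1:=g_0(t+\sigma)+\sigma$ nodes. A thread that meets $U$ either contains a vertex of $N_W(U)$ or is adjacent to a node in $U\cup N_W(U)$. So $g:=(\Delta+1)(g_1+t)$ works.
\end{proof}

\begin{lemma}\label{size}
The graph $J$ has at most $rm(\Delta+1)^g$ vertices.
\end{lemma}

\begin{proof}
Let $e$ be an edge of $W$. By minimality there are a set $X\subseteq R$ with $s\le|X|\le\sigma$ and a set $Z$ with $|Z|<t$ that meets all paths between $X$ and $R\setminus X$ in $W-e$. Let $U$ be the set of vertices reachable from $X\setminus Z$ in $W-e-Z$.

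Some path of $W-Z$ joins $X$ to $R\setminus X$, and it uses $e$. Hence $U$ contains one end of $e$, and $N_W(U)$ is included in $Z$ together with the other end. Also $U\cap R\subseteq X$. By Lemma~\ref{side}, $U$ meets at most $g$ parts. As $W[U]$ has a path from a root to an end of $e$, the parts containing the ends of $e$ are within distance $g$ of a root in $J$.

Every vertex of $W$ is a root or an end of an edge. So the balls of radius $g$ around the roots cover $J$.
\end{proof}

The next lemma is the key step. It is where the minimality of $W$ controls distances in $G$.

\begin{lemma}\label{sparse}
There is a constant $M$ such that every part is within distance $D$, in $G$, of at most $M$ parts.
\end{lemma}

\begin{proof}
A \emph{tie} is a path of $G$ of length at most $D$ whose ends lie in different parts and whose internal vertices are outside $W$. Two parts are \emph{tied} if a tie joins them. A path of length at most $D$ between two parts splits, at its vertices in $W$, into at most $D$ subpaths. Each of these is a tie or has both ends in one part. So if every part is tied to at most $M_0$ parts, then $M:=(M_0+1)^D$ works.

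A ball of radius $D$ in $G$ has at most $\gamma:=(\Delta+1)^D$ vertices. Hence a node is tied to at most $\gamma$ parts. Put $\mu:=g+t$, and suppose that some thread $P$ is tied to at least $2\mu(D+1)^2\gamma$ parts. Choose one tie from $P$ to each of them.

The chosen ties end in distinct parts, so every vertex lies on at most $\gamma$ of them. Each therefore meets at most $(D+1)\gamma$ of them. We can thus select $2\mu(D+1)$ pairwise disjoint ties. Order them by the position of their ends on $P$.

Let $P_1$ be the initial subpath of $P$ up to the end of the $\mu$-th tie. Let $P_2$ be the final subpath of $P$ from the end of the $\mu$-th last tie. Let $P_0$ be the rest of $P$. It has at least $2\mu D$ vertices. Obtain $W'$ from $W-V(P_0)$ by adding the first $\mu$ ties and the last $\mu$ ties. We have deleted more than $2\mu D$ edges and added at most $2\mu D$. Hence $R$ is not linked in $W'$.

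Take $X\subseteq R$ with $s\le|X|\le\sigma$ and a set $Z$ with $|Z|<t$ that meets all paths between $X$ and $R\setminus X$ in $W'$. There is a path $L$ from $X$ to $R\setminus X$ in $W-Z$. It is not a path of $W'$, so it meets $P_0$ and hence contains all of $P$. By symmetry, assume that $L$ traverses $P_1$ first.

Let $U$ be the set of vertices of $W$ that are reachable from $X\setminus Z$ in $W'-Z$. Then $U\cap R\subseteq X$. The portion of $L$ before $P_0$ shows that $V(P_1)\subseteq U$. The portion of $L$ after $P_0$ shows that $V(P_2)\cap U=\emptyset$. Therefore $N_W(U)$ is included in $Z$ together with the first vertex of $P_0$, and $|N_W(U)|\le t$. By Lemma~\ref{side}, $U$ meets at most $g$ parts.

On the other hand, at least $\mu-(t-1)=g+1$ of the first $\mu$ ties avoid $Z$. They start in $P_1$, so their other ends lie in $U$. These ends are in distinct parts, a contradiction.
\end{proof}

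\subsection{Small witnesses}

We next show that torso treewidth that survives linearly many deletions is witnessed by a small subgraph. The proof combines a standard decomposition into expanders with the idea, used by Grohe and Marx \cite{GM}, of sampling a bramble from a flow.

\begin{lemma}\label{witness}
For all $\varepsilon,\delta\in(0,1)$ and all sufficiently large $N$, the following holds. Let $K$ be a graph with at most $N$ vertices and maximum degree at most $\Delta$. Suppose that $\tw(K-Y,A)>w$ for every set $Y$ of at most $\varepsilon N$ vertices. Then $K$ has a connected subgraph $F$ with at most $\delta N$ vertices and $\tw(F,A)>w$.
\end{lemma}

\begin{proof}
Set $h:=\varepsilon/(2+2\log_2(1/\delta))$, and call a vertex set \emph{large} if it has more than $\delta N$ elements. Start with the partition $\{V(K)\}$. Suppose that some large class $C$ has a subset $U$ with $|U|\le|C|/2$ that sends fewer than $h|U|$ edges to $C\setminus U$. Then split $C$ into $U$ and $C\setminus U$, and repeat as long as possible.

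A vertex lies in the smaller side $U$ at most $1+\log_2(1/\delta)$ times. So at most $\varepsilon N/2$ edges join different classes of the final partition. Let $Y$ consist of one end of each such edge, together with all vertices of $A$ in those large classes $C$ that satisfy $|A\cap C|\le\varepsilon\delta N/2$. There are fewer than $1/\delta$ large classes, so $|Y|\le\varepsilon N$.

By hypothesis, some component $F$ of $K-Y$ has $\tw(F,A)>w$. It meets $A$ and lies within one class $C$. If $C$ is not large, we are done. Otherwise $|A\cap C|>\varepsilon\delta N/2$, and Proposition~\ref{flow} applies to $K[C]$.

Put $q:=4w+5$, and choose $x_1,\dots,x_q$ in $A\cap C$ uniformly and independently. For $i<j$, sample a path $P_{ij}$ from the distribution of $P(x_i,x_j)$, independently given the $x_i$. Any fixed vertex lies on $P_{ij}$ with probability $O(\log N/N)$, where the constant depends only on $\Delta$, $\varepsilon$, and $\delta$. So $P_{ij}$ has expected size $O(\log N)$. Two paths with disjoint index pairs are independent, so they intersect with probability $O(\log^2N/N)$.

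For large $N$ there is therefore an outcome in which paths with disjoint index pairs are disjoint and the union $F$ of all the paths has at most $\delta N$ vertices. The graph $F$ is connected.

For $I\subseteq[q]$ with $|I|\ge2w+3$, let $F_I$ be the union of the paths $P_{ij}$ with $i,j\in I$. These subgraphs are connected and meet $A$. Any two of them share some $x_i$. Now let $Z$ be a set of at most $w+1$ vertices. For each $z\in Z$, the index pairs of the paths through $z$ pairwise intersect, so two indices meet all of them. Removing these at most $2(w+1)$ indices from $[q]$ leaves a set $I$ with $|I|\ge2w+3$ such that $F_I$ avoids $Z$. Lemma~\ref{helly}, applied with $p=2$, now gives $\tw(F,A)>w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Set
\[N:=rm(\Delta+1)^g,\qquad \varepsilon:=\frac1{48rs\Delta(\Delta+1)^g},\qquad \delta:=\frac{\varepsilon}{2rpM}.\]
Then $\varepsilon N=m/(48s\Delta)$, and $|V(J)|\le N$ by Lemma~\ref{size}. Neither $\varepsilon$ nor $\delta$ depends on $m$. Choose $m$ so large that Lemma~\ref{witness} holds for $\varepsilon/2$, $\delta$, and $N$.

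We construct the $rp$ subgraphs one at a time, each as a union of at most $\delta N$ parts. Suppose that the next one is to be $F_{a,j}$. Let $Y_0\subseteq V(J)$ be the set of parts within distance $D$, in $G$, of a subgraph already constructed. By Lemma~\ref{sparse}, $|Y_0|\le rpM\delta N=\varepsilon N/2$.

By Lemma~\ref{robust}, the graph $J-Y_0$ and the set $R_a$ satisfy the hypothesis of Lemma~\ref{witness} with $\varepsilon/2$. So $J-Y_0$ has a connected subgraph $F$ with at most $\delta N$ vertices and $\tw(F,R_a)>w$. Let $F_{a,j}$ be the subgraph of $W$ induced by the parts in $F$. It is connected, and it is at distance greater than $D$ from the earlier subgraphs. Since $F$ arises from it by contractions and deletions, and $R_a\subseteq A_a$, we have $\tw(F_{a,j},A_a)>w$.
\end{proof}

\section{The far-apart Erd\H{o}s--P\'osa property}\label{sec:pos}

\subsection{Reduction to bounded degree}\label{sec:cells}

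Let $(G,\chi)$ be $(d,b)$-bounded, where $d\ge1$. Choose a maximal set of vertices that are pairwise at distance greater than $d$, and call them \emph{centers}. The trees of a breadth-first search forest grown from the centers partition $V(G)$ into connected \emph{cells}. Each cell lies within distance $d$ of its center. Let $Q$ be the colorful graph obtained by contracting every cell. Partitions of this kind are standard in coarse graph theory; compare the coarsifiers of \cite{Kaul}.

If two cells are within distance $d$ in $G$, then their centers are within distance $3d$. So each cell is within distance $d$ of at most $b$ cells, itself included. This has two consequences.
\begin{enumerate}[label=(Q\arabic*)]
\item The graph $Q$ has maximum degree less than $b$.
\item A path of length at most $d$ in $G$ meets at most $b$ cells. Hence a $b$-distant family in $Q$ gives a $d$-distant family in $G$, by taking unions of cells.
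\end{enumerate}

Let $(H,\psi)$ be connected. A \emph{carrier} of $(H,\psi)$ is a connected subgraph of $Q$ whose cells together induce a subgraph of $G$ containing $(H,\psi)$. The cells met by any model of $(H,\psi)$ induce a carrier. Thus, if a set of cells meets all carriers, then their centers form a $d$-covering.

\begin{lemma}\label{narrow}
Let $\tw(Q,A)\le\theta$, and let $\Fcal$ be a family of connected subgraphs of $Q$, each meeting $A$. Then $\Fcal$ has a $2b$-distant subfamily of size $p$, or some set of at most $p(\theta+1)b^b$ cells meets all members of $\Fcal$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{helly} to the subgraphs of $Q$ induced by the sets $B_Q(V(F),b)$, for $F\in\Fcal$. If $p$ of these are disjoint, then the corresponding members of $\Fcal$ are $2b$-distant. Otherwise some set $Z$ of at most $p(\theta+1)$ cells meets all of them. Then $B_Q(Z,b)$ meets all members of $\Fcal$, and it has at most $|Z|b^b$ elements by (Q1).
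\end{proof}

Now let $(H,\psi)$ be connected and plain. Its \emph{anchor set} $A\subseteq V(Q)$ is the set of cells carrying the color of $(H,\psi)$. If $(H,\psi)$ has no color, its anchor set is $V(Q)$. Every carrier of $(H,\psi)$ meets $A$. Conversely, by Propositions~\ref{grid} and~\ref{fold}, there is a number $w(H,\psi)\ge1$ such that
\begin{equation}\label{eq:carrier}
\text{every connected $F\subseteq Q$ with $\tw(F,A)>w(H,\psi)$ is a carrier of $(H,\psi)$.}
\end{equation}

\subsection{The general case}

For a connected pattern, Theorem~\ref{core} and Lemma~\ref{narrow} already give the result. For a disconnected one, we must also keep the copies of different components apart.

\begin{theorem}\label{pos}
Every plain colorful graph with at least one vertex satisfies statement i) of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Let $H_1,\dots,H_r$ be the components of $(H,\psi)$, and let $w$ be the largest of the numbers $w(H_a,\psi)$. Fix $k$ and $b$.

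Applying the bipartite Ramsey theorem once for each pair of classes gives, for every $\theta$, a number $p(\theta)$ with the following property. Suppose that a graph has $r$ classes of $p(\theta)$ vertices each, with no $K_{\theta+2,\theta+2}$ between any two classes. Then one can choose $k$ vertices from each class with no edges between vertices chosen from different classes.

Set $\theta_0:=0$. For $j=0,\dots,r$, choose $\theta_{j+1}>\theta_j$ so that Theorem~\ref{core} holds with $\theta_{j+1}$, for maximum degree $b$, distance $2b$, at most $r$ sets, and the parameters $p(\theta_j)$ and $w$. Let
\[f:=\max_{0\le j\le r}\,p(\theta_j)(\theta_j+1)b^b.\]
This number does not depend on $d$.

Let $(G,\chi)$ be $(d,b)$-bounded and suppose that it has no $d$-covering of $(H,\psi)$ of size at most $f$. Construct $Q$, and let $A_a$ be the anchor set of $H_a$. One of the $r+1$ intervals $(\theta_j,\theta_{j+1}]$ contains none of the $r$ numbers $\tw(Q,A_a)$. Fix such a $j$, and write $\theta:=\theta_j$ and $p:=p(\theta_j)$. Call $a$ \emph{narrow} if $\tw(Q,A_a)\le\theta$. Otherwise $\tw(Q,A_a)>\theta_{j+1}$, and we call $a$ \emph{wide}.

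For every $a$ we find a $2b$-distant family $\Fcal_a$ of $p$ carriers of $H_a$.
\begin{itemize}
\item For the wide indices we use Theorem~\ref{core} and \eqref{eq:carrier}. The union of these families is also $2b$-distant.
\item For a narrow index we use Lemma~\ref{narrow}. Its second outcome would give a $d$-covering of $H_a$, and hence of $(H,\psi)$, of size at most $f$.
\end{itemize}

Call two carriers \emph{close} if their distance in $Q$ is at most $b$. We claim that the closeness graph between two different families has no $K_{\theta+2,\theta+2}$. This is clear if both indices are wide. So let $a$ be narrow, and suppose that each of $F_1,\dots,F_{\theta+2}\in\Fcal_a$ is close to each of $F'_1,\dots,F'_{\theta+2}\in\Fcal_{a'}$.

The sets $V(F_i)$ are disjoint and connected, and so are the sets $C_\ell:=B_Q(V(F'_\ell),b)$. Every $V(F_i)$ meets every $C_\ell$. Hence the sets $V(F_i)\cup C_\ell$ are connected, meet $A_a$, and pairwise intersect. Any $\theta+1$ cells miss some $V(F_i)$ and some $C_\ell$, and so miss their union. This contradicts Lemma~\ref{helly} and proves the claim.

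By the choice of $p$, we can select $k$ members of each $\Fcal_a$ so that no two selected carriers are close. Arrange them into $k$ groups, each with one carrier of every component. The carriers in a group are disjoint, so the union of their cells contains $(H,\psi)$. By (Q2), these $k$ unions form a $d$-distant packing.
\end{proof}

\section{The lower bound}\label{sec:neg}

A pattern can fail to be plain in two ways, and we use one construction for each. The first transports the failure of the coarse Menger theorem. The second is the superposition of Robertson and Seymour \cite{RS5}, in the colorful form given in \cite{PTW}.

\subsection{Two colors in one component}

The following bounded-degree strengthening of the theorem of Nguyen, Scott, and Seymour \cite{NSS} is proved in \cite{BD}.

\begin{proposition}\label{menger}
For every $n$ there are a graph $\Gamma$ of maximum degree at most three and sets $S,T\subseteq V(\Gamma)$ with the following two properties. No set of fewer than $n$ vertices meets all $S$--$T$ paths. No three $S$--$T$ paths are pairwise at distance at least $9$.
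\end{proposition}

\begin{lemma}\label{two}
Let $(H,\psi)$ have $q$ colors. There is a $\Delta$ such that, for every $n$, some colorful graph with palette $\psi(H)$ and maximum degree at most $\Delta$ has the following two properties. It has no $0$-covering of $(H,\psi)$ of size less than $n$. It has no $2$-distant family of $2q+1$ connected subgraphs that each carry at least two colors.
\end{lemma}

\begin{proof}
By Proposition~\ref{menger} and Menger's theorem, we may take $\Gamma,S,T$ with $n|V(H)|$ disjoint $S$--$T$ paths. As in \cite{NSS}, we pass to a power. Let $\Gamma'$ be obtained from $\Gamma$ by joining all pairs of vertices at distance at most $8$. Its maximum degree is less than $4^8$.

Paths at distance greater than $2$ in $\Gamma'$ have vertex sets at distance at least $17$ in $\Gamma$. Replacing their edges by paths of length at most $8$ in $\Gamma$ leaves them at distance at least $9$. So $\Gamma'$ has no three $2$-distant $S$--$T$ paths.

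Take $n$ disjoint uncolored copies of $H$. For every color $i\in\psi(H)$, add a copy $(\Gamma_i,S_i,T_i)$ of $(\Gamma',S,T)$ and give color $i$ to the vertices of $S_i$. For every copy of a vertex $v$ of $H$ and every $i\in\psi(v)$, reserve one of the disjoint $S_i$--$T_i$ paths and join its end in $T_i$ to that copy of $v$. No path is reserved twice. The maximum degree is bounded in terms of $(H,\psi)$.

Each copy of $H$, together with its reserved paths, contains $(H,\psi)$. These $n$ subgraphs are disjoint, so every $0$-covering has at least $n$ vertices.

A connected subgraph with two colors $i$ and $j$ has a path from $S_i$ to $S_j$. This path can leave $\Gamma_i$ only from $T_i$, so it includes an $S_i$--$T_i$ path of $\Gamma_i$. Distances in the host are at most the distances in $\Gamma_i$. Hence, in a $2$-distant family, at most two members include such a path for any given $i$.
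\end{proof}

\subsection{Patterns that are not color-facial}

\begin{lemma}\label{surface}
Suppose that $(H,\psi)$ is not color-facial. There are $\Delta$ and $e$ such that, for every $n$, some colorful graph with palette $\psi(H)$ and maximum degree at most $\Delta$ has the following two properties. It has no $0$-covering of $(H,\psi)$ of size less than $n$. It has no $e+1$ disjoint subgraphs that are not color-facial.
\end{lemma}

\begin{proof}
For a colorful graph $F$, let $F^+$ be obtained by adding a new vertex adjacent to all colored vertices. Then $F$ is color-facial exactly when $F^+$ is planar.

Embed $H^+$ in a surface, and let $e$ be the Euler genus of that surface. Remove an open disk around the new vertex and its edges. This leaves a drawing of $H$ with all colored vertices on the boundary. Superimpose $2n$ copies of this drawing in general position, and make every crossing an uncolored vertex of degree four. The resulting colorful graph $G$ is the $2n$-multiplication of \cite[Section~5]{PTW}. Its maximum degree is bounded in terms of $H$, and $G^+$ embeds in the original surface.

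Each of the $2n$ subdivided copies contains $(H,\psi)$, and every vertex lies in at most two of them. So every $0$-covering has at least $n$ vertices.

Suppose that $F_1,\dots,F_\ell$ are disjoint subgraphs of $G$ that are not color-facial. Then $F_1^+,\dots,F_\ell^+$ are non-planar subgraphs of $G^+$ that share only the added vertex. Euler genus is additive over blocks \cite[Section~4.4]{MT}, so $\ell\le e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{equiv} and Theorem~\ref{pos} show that iii), iv), and v) are equivalent and imply i). We noted in Section~2 that i) implies ii).

Now suppose that $(H,\psi)$ is not plain. If one of its components carries two colors, then every subgraph containing $(H,\psi)$ includes a connected subgraph with two colors. So Lemma~\ref{two} refutes ii) with $k=2q+1$. Otherwise $(H,\psi)$ is not color-facial, and neither is any colorful graph containing it. So Lemma~\ref{surface} refutes ii) with $k=e+1$.
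\end{proof}

\section{Beyond a single colorful graph}

Protopapas, Thilikos, and Wiederrecht \cite{PTW} asked which finite sets of colorful graphs have the Erd\H{o}s--P\'osa property. Our arguments answer the far-apart version of this question, under bounded geometry, for sets of connected graphs. In a packing of a set $\mathcal H$, each subgraph contains some member of $\mathcal H$. A covering of $\mathcal H$ is a covering of every member.

\begin{theorem}
Let $\mathcal H$ be a finite set of connected colorful graphs. The following are equivalent.
\begin{enumerate}[label=\alph*)]
\item Statement i) of Theorem~\ref{main} holds for $\mathcal H$.
\item Statement ii) of Theorem~\ref{main} holds for $\mathcal H$.
\item The palette of every member of $\mathcal H$ includes the palette of some plain member of $\mathcal H$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, a) implies b).

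Assume c). Given a $(d,b)$-bounded host, construct $Q$ as in Section~\ref{sec:cells}. Let $P$ be a plain member with anchor set $A$. Let $\theta$ be given by Theorem~\ref{core} for maximum degree $b$, distance $b$, $r=1$, $p=k$, and $w=w(P)$. If $\tw(Q,A)>\theta$, then \eqref{eq:carrier} and (Q2) give a $d$-distant packing of size $k$.

Otherwise consider the carriers of all members whose palette includes that of $P$. They all meet $A$. Lemma~\ref{narrow} gives a $d$-distant packing of size $k$, or a $d$-covering of these members of size at most $k(\theta+1)b^b$. If no plain member $P$ yields a packing, then by c) the union of these coverings is a $d$-covering of $\mathcal H$. Thus a) holds.

Finally, suppose that c) fails for a member $(H,\psi)$. Let $\mathcal H'$ consist of the members whose palette is a subset of $\psi(H)$. None of them is plain. A host whose palette is a subset of $\psi(H)$ contains no member outside $\mathcal H'$.

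If every member of $\mathcal H'$ has at least two colors, then Lemma~\ref{two}, applied to $(H,\psi)$, refutes b). Otherwise, choose $(H',\psi')\in\mathcal H'$ with at most one color. Every member whose palette is a subset of $\psi'(H')$ has at most one color and is not plain, so it is not color-facial. Then Lemma~\ref{surface}, applied to $(H',\psi')$, refutes b).
\end{proof}

\subsection{Arbitrary hosts}

The lower bounds apply to arbitrary hosts, so only plain patterns can have the far-apart property in general. The converse is where our method stops. Without bounded geometry, the smallest linking subgraph may route all its threads past one vertex of large degree, and Lemma~\ref{sparse} fails.

\begin{problem}
Let $(H,\psi)$ be plain. Are there functions $f$ and $\rho$ such that every colorful graph has a $d$-distant packing of $(H,\psi)$ of size $k$, or a $\rho(d)$-covering of size at most $f(k)$?
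\end{problem}

The case $d=1$ also deserves its own classification. Menger's theorem has a valid analogue at that distance in bounded degree \cite{GKL,HNST}, so the boundary there lies beyond the plain patterns.

\end{document}
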